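\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\al}{\alpha}
\newcommand{\bal}{\bar{\alpha}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conju}{conj}
\DeclareMathOperator{\foc}{foc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}

\begin{document}

\title[Fibers of positively curved submersions]{Topological and metric bounds for the fibers of positively curved Riemannian submersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
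Consider a Riemannian submersion with $k$-dimensional fibers from a manifold with $\sec\geq 1$ onto an $n$-dimensional base. We prove that $k<n$ if the conjugate radius of the base exceeds $\pi/4$, and that $k$ is less than the Radon--Hurwitz number of $n$ if it exceeds $\pi/3$. We also bound $k$ in terms of $n$ and the volume of the base and, for bases covered by rational spheres or projective spaces, in terms of $n$ and the diameter.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Riemannian submersions preserve lower bounds on the sectional curvature, which makes them a basic source of positively curved manifolds. It is natural to ask how many dimensions such a map can lose when its domain is already positively curved. Throughout the paper, $f:M^{n+k}\to B^n$ is a Riemannian submersion between closed connected manifolds, and $n\geq 2$.

Petersen and Wilhelm conjectured that $\sec_M>0$ forces $k\leq n-1$. This holds for the classical examples \cite{AK,GR}, but counterexamples with $k=n$ have just been announced, by Cavenaghi, Georgiev and Speran\c{c}a \cite{CGS} for $n=2$, and by Li and Petersen \cite{LP1,LP2} for $n=2,3,7$. The problem is now to find out which geometric conditions do restrict $k$.

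Assume that $\sec_M\geq 1$. After earlier work of Jim\'enez \cite{Ji}, Gonz\'alez-\'Alvaro and Guijarro \cite{GG} proved that
\begin{equation}\label{eq:GG}
k\leq\left(\frac{\pi}{\conju(B)}-1\right)(n-1),
\end{equation}
where $\conju$ denotes the conjugate radius. When $k>0$, Guijarro and Wilhelm \cite[Theorem F]{GW} showed that $\conju(B)\leq\pi/2$, and Chen and Grove \cite{CG} that $\diam(B)\leq\pi/2$; both papers also treat the equality case. To our knowledge, these are the best estimates of this kind.

Write $n=2^{4i+j}r$ with $r$ odd and $0\leq j\leq 3$. The \emph{Radon--Hurwitz number} of $n$ is $\rho(n)=8i+2^j$. It equals $1$ for odd $n$, and never exceeds $2\log_2n+2$. Our main result is:

\begin{theorem}\label{thm:A}
Let $f:M^{n+k}\to B^n$ be a Riemannian submersion with $\sec_M\geq 1$, and let $p=\lfloor\pi/\conju(B)\rfloor$. Then $k\leq(p-1)(n-1)$. Moreover,
\begin{enumerate}
\item[(a)] if $\conju(B)>\pi/3$, then $k\leq\rho(n)-1$;
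\item[(b)] if $\conju(B)>\pi/4$, then $k\leq n-1$;
\item[(c)] if $\conju(B)\leq\pi/4$, then $k\leq\left(p-\frac32\right)(n-1)+\log_2(pn)$.
\end{enumerate}
\end{theorem}

The first inequality is an elementary refinement that contains both \eqref{eq:GG} and the bound of \cite{GW}. The larger gains, (a)--(c), come from topology. Under the hypothesis of (a), inequality \eqref{eq:GG} allows $k$ to be as large as $2n-3$, whereas our bound is logarithmic in $n$. The Hopf fibrations attain it for $n=8$ and for every even $n$ not divisible by $8$. Under the hypothesis of (b), inequality \eqref{eq:GG} allows $k=3n-4$. It gives the Petersen--Wilhelm inequality only for $\conju(B)>\frac{n-1}{2n-1}\pi$, a threshold that tends to $\pi/2$.

Rauch's theorem turns Theorem \ref{thm:A} into a statement about curvature.

\begin{cor}\label{cor:curvature}
Suppose that $\sec_M\geq 1$. If $\sec_B<16$, then $k\leq n-1$. If $\sec_B<9$, then $k\leq\rho(n)-1$; in particular, $k=0$ when $n$ is odd.
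\end{cor}

As in \cite{GG}, there is a version for foliations. Let $\foc(\calF)$ be the infimum of the focal radii of the leaves of $\calF$.

\begin{cor}\label{cor:foliation}
Let $\calF$ be a metric foliation of dimension $k$ and codimension $n\geq2$ on a closed manifold with $\sec\geq 1$. Then Theorem \ref{thm:A} holds with $\foc(\calF)$ in place of $\conju(B)$.
\end{cor}

A tiny region of high curvature can make the conjugate radius very small, and then the preceding bounds say little. Our next two results use coarser measures of the size of $B$. The first shows that, over a rational sphere, \eqref{eq:GG} holds with the diameter in place of the conjugate radius.

\begin{theorem}\label{thm:B}
Let $f:M^{n+k}\to B^n$ be a Riemannian submersion with $\sec_M\geq 1$. Let $\tilde B$ be the universal cover of $B$, and $q=\lfloor\pi/\diam(B)\rfloor$.
\begin{enumerate}
\item[(a)] If $\tilde B$ is a rational homology sphere, as it always is for $n\leq3$, then
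\[
k\leq(q-1)(n-1).
\]
\item[(b)] If $H^*(\tilde B;\R)$ is generated by one element of degree $e<n$, then
\[
k\leq(q-1)(n-1)+q(e-1).
\]
\end{enumerate}
\end{theorem}

Equality holds in (a) for the Hopf fibrations over $S^2$, $S^4$ and $S^8$. Note also that the bases of the examples in \cite{CGS,LP1,LP2} are spheres. For an arbitrary base we prove that large fibers force collapse.

\begin{theorem}\label{thm:C}
Let $f:M^{n+k}\to B^n$ be a Riemannian submersion with $\sec_M\geq 1$. Then
\[
(n+k-1)^2\leq\frac{2\pi^2(n-1)}{3n\vol(B)}\int_B\scal\ \leq\ C(n)\,\frac{\diam(B)^{n-2}}{\vol(B)},
\]
where $C(n)$ depends only on $n$. Since $\diam(B)\leq\pi$, this bounds $k$ in terms of $n$ and $\vol(B)$.
\end{theorem}

We do not know whether the thresholds $\pi/3$ and $\pi/4$ are optimal, whether $n$ and $\diam(B)$ bound $k$ for every base, or whether $n$ alone does.

Section \ref{sec:form} contains two standard facts on the index form, and Section \ref{sec:bounds} derives from them the estimates along a single geodesic. In Section \ref{sec:A} we apply one of these to all the horizontal geodesics through a point at once. This produces a vector bundle over $\RP^{n-1}$, whose characteristic classes give Theorem \ref{thm:A}. Section \ref{sec:B} constructs the long geodesics of small index needed for Theorem \ref{thm:B}, and Section \ref{sec:C} obtains Theorem \ref{thm:C} by averaging.

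\section{The index form}\label{sec:form}

From now on we write $m=n-1$. Geodesics have unit speed, except when regarded as points of a path space.

\subsection{Subdividing a geodesic}
Let $\gamma$ be a geodesic. On the space of continuous, piecewise smooth normal fields along $\gamma|_{[a,b]}$ that vanish at $a$ and $b$, consider the quadratic form
\[
I_\gamma(Y)=\int_a^b\left(|Y'|^2-\ip{R(Y,\gamma')\gamma'}{Y}\right)dt,
\]
and denote its index by $\ind_\gamma[a,b]$. If $b-a$ is less than the conjugate radius, then $I_\gamma$ is positive definite.

\begin{lem}\label{lem:subdivision}
If $\gamma$ is a geodesic of $B$ and $t_0<\dots<t_r$, then
\[
0\leq\ind_\gamma[t_0,t_r]-\sum_{j=1}^r\ind_\gamma[t_{j-1},t_j]\leq(r-1)m.
\]
\end{lem}

\begin{proof}
The sum is the index of the restriction of $I_\gamma$ to the fields that vanish at every $t_j$. These form a subspace of codimension $(r-1)m$.
\end{proof}

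\subsection{Projecting a field}
A horizontal geodesic $\al$ of $M$ projects to a geodesic $\bal=f\circ\al$, and every geodesic of $B$ arises in this way. If $Y$ is normal to $\al$, then $f_*Y$ is normal to $\bal$. The following comparison goes back to O'Neill \cite{ON}.

\begin{lem}\label{lem:projection}
If $Y$ vanishes at the endpoints, then $I_{\bal}(f_*Y)\leq I_\al(Y)$.
\end{lem}

\begin{proof}
Let $\al_s=\exp(sY)$, and let $\mathcal E(c)=\frac12\int|c'|^2$. The function $\mathcal E(\al_s)-\mathcal E(f\circ\al_s)$ is nonnegative and vanishes at $s=0$. Its second derivative there is $I_\al(Y)-I_{\bal}(f_*Y)$.
\end{proof}

\section{Bounds on the index}\label{sec:bounds}

In this section $\sec_M\geq1$. By O'Neill's formula $\sec_B\geq 1$, so $\conju(B)$ and $\diam(B)$ are at most $\pi$.

\subsection{Lower bounds from parallel fields}
Let $E\neq0$ be a parallel normal field along a horizontal geodesic $\al$, and let $\ell>\pi$. On $[t_0,t_0+\ell]$ put
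\[
Y_E(t)=\sin\left(\frac{\pi(t-t_0)}{\ell}\right)E(t).
\]
Lemma \ref{lem:projection} gives
\begin{equation}\label{eq:negative}
I_{\bal}(f_*Y_E)\leq I_\al(Y_E)\leq\frac{\ell}{2}\left(\frac{\pi^2}{\ell^2}-1\right)|E|^2<0.
\end{equation}
The first consequence is already contained in \cite[Sections 3 and 4]{GG}, where it is obtained from Wilking's transverse Jacobi equation.

\begin{prop}\label{prop:lower}
Every geodesic segment of $B$ of length greater than $\pi$ has index at least $m+k$.
\end{prop}

\begin{proof}
The parallel normal fields along a horizontal lift form a space of dimension $m+k$. By \eqref{eq:negative}, the linear map $E\mapsto f_*Y_E$ is injective, and the index form is negative definite on its image.
\end{proof}

\begin{cor}\label{cor:long}
For every geodesic $\gamma$ of $B$, every $h>0$ and every integer $r>\pi/h$,
\[
\left(\frac{rh}{\pi}-1\right)(m+k)\leq rm+\sum_{j=0}^{r-1}\ind_\gamma[jh,(j+1)h].
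\]
\end{cor}

\begin{proof}
The interval $[0,rh]$ can be cut into $\lceil rh/\pi\rceil-1$ intervals longer than $\pi$. By Proposition \ref{prop:lower} and Lemma \ref{lem:subdivision}, the number $\ind_\gamma[0,rh]$ lies between the two sides of the inequality.
\end{proof}

For Theorem \ref{thm:A} we need information that varies continuously with the geodesic. It is provided by the next statement. Testing the index form on parallel fields subject to tangency conditions is an idea familiar from Frankel's theorem \cite{Fr}.

\begin{prop}\label{prop:parallel}
Let $p\geq1$ be an integer, and suppose that
\begin{equation}\label{eq:h}
\frac{\pi}{p+1}<h<\conju(B).
\end{equation}
If a parallel normal field $E$ along a horizontal geodesic is vertical at the $p$ times $t_0+h,\dots,t_0+ph$, then $E=0$.
\end{prop}

\begin{proof}
Suppose that $E\neq0$, and take $\ell=(p+1)h>\pi$. The field $f_*Y_E$ vanishes at $t_0+jh$ for $j=0,\dots,p+1$. As $h<\conju(B)$, each of the intervals between these times makes a nonnegative contribution to $I_{\bal}(f_*Y_E)$. This contradicts \eqref{eq:negative}.
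\end{proof}

\subsection{An upper bound from the Ricci curvature}
The following is a vector valued form of Bargmann's estimate \cite{Ba}.

\begin{prop}\label{prop:ricci}
For every geodesic $\gamma$ of $B$ and every $h>0$,
\[
\ind_\gamma[0,h]\leq\int_0^h\frac{t(h-t)}{h}\Ric(\gamma',\gamma')\,dt.
\]
\end{prop}

\begin{proof}
Use a parallel frame to regard normal fields as maps into $\R^m$, and write $R_t=R(\cdot,\gamma'(t))\gamma'(t)$. Let $\nu=\ind_\gamma[0,h]$. Choose fields $Z_1,\dots,Z_\nu$ with $I_\gamma(Z_i)<0$ that are orthonormal for the inner product $\int\ip{Y'}{Z'}$. Then
\[
\nu\leq\int_0^h\sum_i\ip{R_tZ_i(t)}{Z_i(t)}\,dt.
\]
Let $G_t$ be the function vanishing at $0$ and $h$, with slope $(h-t)/h$ on $[0,t]$ and $-t/h$ on $[t,h]$. For a unit vector $v$ we have $\ip{Z_i(t)}{v}=\int\ip{Z_i'}{G_t'v}$, so Bessel's inequality gives
\[
\sum_i\ip{Z_i(t)}{v}^2\leq\int_0^h(G_t')^2=\frac{t(h-t)}{h}.
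\]
To finish, apply this to an orthonormal basis of eigenvectors of $R_t$, whose eigenvalues are positive.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

We begin with the results from topology that we need. Let $L$ be the tautological line bundle over $\RP^m$, and $\lambda=[L]-1\in KO(\RP^m)$. Since $L\otimes L$ is trivial, $\lambda^2=-2\lambda$. Let $\varphi(m)$ be the number of integers in $[1,m]$ congruent to $0$, $1$, $2$ or $4$ modulo $8$, so that $(m-1)/2\leq\varphi(m)\leq m$.

Adams \cite{Ad} proved that $S^{n-1}$ carries at most $\rho(n)-1$ pointwise independent vector fields, and that $\lambda$ has order $2^{\varphi(m)}$. The second part of the next lemma is obtained by Atiyah's method \cite{At}.

\begin{lem}\label{lem:rank}
Let $Q$ be a real vector bundle of rank $d$ over $\RP^m$ with $[Q]=d+a\lambda$, where $a\geq m$.
\begin{enumerate}
\item[(i)] If $a=m$, then $d\geq m$.
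\item[(ii)] In general, $d\geq\varphi(m)-\lfloor\log_2a\rfloor$.
\end{enumerate}
\end{lem}

\begin{proof}
The total Stiefel--Whitney class of $Q$ is $(1+w_1(L))^a$. For $a=m$ we get $w_m(Q)\neq0$, which proves (i).

For (ii), let $j=\varphi(m)-\lfloor\log_2a\rfloor$. We may assume that $j\geq1$, and we have $j\leq m\leq a$. The $\gamma$-operations of \cite{At} have the following properties: $\gamma_t=\sum\gamma^it^i$ takes sums to products, $\gamma_t(\lambda)=1+\lambda t$, and $\gamma^i([Q]-d)=0$ for $i>d$. Hence
\[
\gamma^j([Q]-d)=\binom aj\lambda^j=(-2)^{j-1}\binom aj\lambda.
\]
By Legendre's formula, the exponent of $2$ in $\binom aj$ is at most $\lfloor\log_2a\rfloor$. The coefficient of $\lambda$ is therefore not divisible by $2^{\varphi(m)}$. Thus $\gamma^j([Q]-d)\neq0$, and $d\geq j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By the definition of $p$, we have $p\geq1$ and there is an $h$ satisfying \eqref{eq:h}. Fix $x\in M$, write $T_xM=V\oplus H$ for the splitting into vertical and horizontal parts, and identify $H$ with $T_{f(x)}B$. For a unit vector $X\in H$, let $\al_X(t)=\exp(tX)$, and let $T_X$ be the orthogonal complement of $X$ in $H$. Define
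\[
\Phi_X^t:V\oplus T_X\longrightarrow T_X
\]
as follows: parallel translate along $\al_X$ from time $0$ to time $t$, apply $f_*$, and parallel translate back along $\bal_X$. These linear maps depend smoothly on $X$. Since $\al_{-X}(t)=\al_X(-t)$, they satisfy
\begin{equation}\label{eq:symmetry}
\Phi^t_{-X}=\Phi^{-t}_X.
\end{equation}

Take the times $t_j=\left(j-\frac{p+1}{2}\right)h$, $j=1,\dots,p$, which are symmetric about $0$. Proposition \ref{prop:parallel} says that
\begin{equation}\label{eq:injection}
\left(\Phi_X^{t_1},\dots,\Phi_X^{t_p}\right):V\oplus T_X\longrightarrow T_X^{\oplus p}
\end{equation}
is injective for every $X$. Thus $k\leq(p-1)m$, which is the first claim. If $p=1$ then $k=0$, and there is nothing more to prove. Assume that $p\geq2$.

\smallskip
\emph{Part (a).} Here $p=2$. Applying Proposition \ref{prop:parallel} at the times $0$ and $h$, we find that $\Phi_X^h$ is injective on $V$. If $v_1,\dots,v_k$ is a basis of $V$, the maps $X\mapsto\Phi_X^h(v_i)$ are then pointwise independent tangent vector fields on the unit sphere of $H$. Adams' theorem gives $k\leq\rho(n)-1$.

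\smallskip
\emph{A bundle over $\RP^m$.} The spaces $T_X=T_{-X}$ form a vector bundle $T$ over the projective space $\RP^m$ of $H$, and $T\oplus L$ is trivial of rank $n$. Consequently
\[
[T]=m-\lambda,\qquad[T\otimes L]=n[L]-1=m+n\lambda.
\]
For each of the $\lfloor p/2\rfloor$ positive times $t=t_j$, replace the components $\Phi_X^t$ and $\Phi_X^{-t}$ of \eqref{eq:injection} by
\[
w\mapsto\Phi_X^tw+\Phi_X^{-t}w\qquad\text{and}\qquad
w\mapsto\left(\Phi_X^tw-\Phi_X^{-t}w\right)\otimes X.
\]
If $p$ is odd, keep the component $\Phi_X^0$. The resulting map is still injective, and by \eqref{eq:symmetry} it does not change when $X$ is replaced by $-X$. It is therefore a monomorphism of vector bundles over $\RP^m$,
\[
\underline{\R}^k\oplus T\longrightarrow T^{\oplus\lceil p/2\rceil}\oplus(T\otimes L)^{\oplus\lfloor p/2\rfloor}.
\]
Its cokernel $Q$ has rank $d=(p-1)m-k$, and $[Q]=d+a\lambda$ with
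\[
a=n\left\lfloor\frac p2\right\rfloor-\left\lceil\frac p2\right\rceil+1=
\begin{cases}
\frac p2\,m+1&\text{if $p$ is even},\\[2pt]
\frac{p-1}2\,m&\text{if $p$ is odd}.
\end{cases}
\]
In both cases $m\leq a\leq pn/2$.

\smallskip
\emph{Part (b).} Here $p\leq3$, and the first claim covers $p=2$. If $p=3$ then $a=m$, and Lemma \ref{lem:rank}(i) gives $2m-k\geq m$, that is, $k\leq m$.

\smallskip
\emph{Part (c).} Lemma \ref{lem:rank}(ii) gives
\[
(p-1)m-k\geq\frac{m-1}{2}-\log_2\frac{pn}{2}\geq\frac m2-\log_2(pn).\qedhere
\]
\end{proof}

When the fibers are totally geodesic, the bound in (a) is classical: the vector fields are supplied by the O'Neill tensor, and the use of Adams' theorem in this context goes back to Ferus \cite{Fe}. Above, $\Phi_X^h$ plays the role of that tensor, with no assumption on the fibers. For odd $n$, compare also \cite{Sp}, where nontrivial foliations are excluded under the assumption of bounded holonomy.

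\begin{proof}[Proof of Corollary \ref{cor:foliation}]
Locally, $\calF$ is given by Riemannian submersions whose bases are related by local isometries. Along a horizontal geodesic $\al$, these bases induce a parallel translation, a Jacobi equation and an index form $\bar I$ for horizontal normal fields. The times conjugate to $t_0$ for this equation are the focal times of the leaf through $\al(t_0)$; see \cite[Section 4]{GG}. So $\bar I$ is positive definite on intervals shorter than $\foc(\calF)$.

In the proof of Lemma \ref{lem:projection}, replace $\mathcal E(f\circ\al_s)$ by the energy of the horizontal part of $\al_s'$. Its second variation is $\bar I$ of the horizontal part of $Y$. Indeed, it can be computed on short subintervals in the local bases, and the boundary terms of adjacent subintervals cancel. Hence \eqref{eq:negative} holds for $\bar I$. This gives $\foc(\calF)\leq\pi$, and also Proposition \ref{prop:parallel} with $\foc(\calF)$ in place of $\conju(B)$.

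Now define $\Phi_X^t$ using the horizontal projection and the induced parallel translation. The proof of Theorem \ref{thm:A} applies without change.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

In view of Proposition \ref{prop:lower}, it suffices to find one long geodesic of small index. This requires no curvature assumption.

\begin{prop}\label{prop:geodesic}
Let $N^n$ be a closed simply connected Riemannian manifold of diameter $D$, whose real cohomology ring is generated by one element of degree $e$. Set $\mu=n-1$ if $e=n$, and $\mu=n+e-2$ if $e<n$. For every integer $q\geq1$ and every $0<\ell<(q+1)D$, there is a geodesic segment in $N$ of length greater than $\ell$ and index at most $q\mu$.
\end{prop}

We will construct a cohomology class of the path space that is carried by paths going back and forth between two points at distance $D$. Linear estimates for critical values on loop spaces, and the use of iterated integrals to estimate lengths, go back to Gromov \cite[Chapter 7]{Gr}; see also \cite{HR} for spheres. The diameter enters here because we concentrate the forms near two points.

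We recall what we need from Chen's theory \cite{Ch1,Ch2}. Let $P(x,y)$ be the space of piecewise smooth paths $[0,1]\to N$ from $x$ to $y$. A family $\Gamma:U\times[0,1]\to N$ of such paths is called smooth if it is smooth over each interval of some subdivision of $[0,1]$. Smooth families parametrized by simplices compute the homology of $P(x,y)$. Given forms $\beta_1,\dots,\beta_r$ on $N$ of degree at least two, put $\Gamma_j(z,t_1,\dots,t_r)=\Gamma(z,t_j)$. The \emph{iterated integral} $\int\beta_1\cdots\beta_r$ assigns to $\Gamma$ the form on $U$ obtained by integrating
\[
\Gamma_1^*\beta_1\wedge\dots\wedge\Gamma_r^*\beta_r
\]
over $\Delta=\{0\leq t_1\leq\dots\leq t_r\leq1\}$. If the $\beta_j$ are closed and $\beta_j\wedge\beta_{j+1}=0$ for all $j$, this form is closed by Stokes' theorem. It then defines a real cohomology class of $P(x,y)$, of degree $\sum(\deg\beta_j-1)$.

Let $A$ be a differential graded subalgebra of the de Rham algebra of $N$, with $A^0=\R$ and $A^1=0$, whose inclusion induces an isomorphism in cohomology. The reduced bar complex of $A$ is spanned by the words $[\beta_1|\cdots|\beta_r]$ in elements of positive degree. Since $N$ is simply connected, Chen's theorem states that iterated integration induces an isomorphism from the cohomology of this complex onto $H^*(P(x,x);\R)$.

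Orient $N$ and choose a closed $e$-form $u$ that represents a generator, in such a way that $\int_Nu^s=1$, where $s=n/e$.

\begin{lem}\label{lem:class}
Let $\omega_1,\dots,\omega_q$ be $n$-forms on $N$, each of integral $1$, and put
\[
\theta=
\begin{cases}
\int\omega_1\,\omega_2\cdots\omega_q&\text{if }e=n,\\[2pt]
\int u\,\omega_1\,u\,\omega_2\cdots u\,\omega_q&\text{if }e<n.
\end{cases}
\]
Then $\theta$ defines a nonzero class in $H^{q\mu}(P(x,y);\R)$ for all $x,y\in N$.
\end{lem}

\begin{proof}
Products of adjacent forms vanish for degree reasons, so $\theta$ is closed. Appending a fixed path from $x$ to $y$ is a homotopy equivalence $P(x,x)\to P(x,y)$. It pulls $\theta$ back to $\theta$, because forms of degree at least two vanish along a fixed path. So we may assume that $y=x$.

Suppose first that $e=n$. By the rational Hurewicz theorem, there is a smooth map $S^n\to N$ of some degree $\delta\neq0$, sending the base point to $x$. Compose it with a smooth map $S^{n-1}\times[0,1]\to S^n$ of degree one that sends the boundary to the base point. We obtain a family $c:S^{n-1}\times[0,1]\to N$ of loops $c_z$ at $x$, with $\int c^*\omega_j=\delta$ for all $j$.

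Evaluate $\theta$ on the family of concatenations $c_{z_1}*\dots*c_{z_q}$, parametrized by $(S^{n-1})^q$. The result is the integral of a form of top degree on $(S^{n-1})^q\times\Delta$. Where none of the $t_j$ lies in the parameter interval of the $i$-th loop, the maps $\Gamma_j$ do not depend on $z_i$, and this form vanishes. Up to a null set, what remains is the region where $t_j$ lies in the $j$-th interval for every $j$. Fubini's theorem gives the value $\pm\delta^q\neq0$.

Suppose now that $e<n$. Then $e$ is even, $n\geq4$, and $H^*(N;\R)=\R[v]/(v^{s+1})$, where $v$ is the class of $u$. Choose a complement $K$ of the closed forms in the space of $(n-1)$-forms. Let $A$ be spanned by $1,u,\dots,u^{s-1}$, by $K$, and by all $n$-forms. The product of an element of $K$ with an element of $A$ of positive degree is zero, and $d$ maps $K$ isomorphically onto the exact $n$-forms. Hence $A$ satisfies the hypotheses of Chen's theorem. Moreover, sending $K$ to zero and closed forms to their classes defines a morphism $A\to H^*(N;\R)$ of differential graded algebras. It is thus enough to show that the word
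\[
W=[v|v^s|\cdots|v|v^s],
\]
of length $2q$, is not a coboundary in the bar complex of $\R[v]/(v^{s+1})$.

The words in $v,\dots,v^s$ form a basis of this complex. Since $v$ has even degree, the differential is the alternating sum of the words obtained by multiplying two adjacent letters. Let $\chi$ be the linear functional equal to $1$ on the words $[v^i|v^j]$ with $i+j=s+1$, and to $0$ on all others. For $1\leq i,j,l\leq s$,
\[
\chi[v^{i+j}|v^l]=\chi[v^i|v^{j+l}],
\]
as both sides are $1$ when $i+j+l=s+1$, and $0$ otherwise. So $\chi$ is closed in the dual complex. The dual differential is a derivation for the concatenation product, so $\chi^q$ is closed too, that is, it vanishes on coboundaries. Since $\chi^q(W)=1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:geodesic}]
Choose $x_0,x_1\in N$ at distance $D$, and set $x_{j+2}=x_j$. Take $\varepsilon>0$ with
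\begin{equation}\label{eq:eps}
(q+1)(D-2\varepsilon)>\ell.
\end{equation}
By Sard's theorem, there is a point $y$ within $\varepsilon$ of $x_{q+1}$ that is not conjugate to $x_0$ along any geodesic. Increasing $\ell$ slightly while keeping \eqref{eq:eps}, we may assume that no geodesic from $x_0$ to $y$ has length $\ell$.

Apply Lemma \ref{lem:class} to $P=P(x_0,y)$, with $\omega_j$ supported in the $\varepsilon$-ball about $x_j$. A path in $P$ that visits the supports of $\omega_1,\dots,\omega_q$ in this order is longer than $\ell$, by \eqref{eq:eps}. Therefore $\theta$ vanishes identically on every smooth family in
\[
P^{\ell}=\left\{c\in P\,:\,\int_0^1|c'|^2\leq\ell^2\right\}.
\]
Each homology class of $P^\ell$ is represented by a smooth cycle in the finite dimensional model of broken geodesics \cite[\S16]{Mi}. As the class of $\theta$ is nonzero, the map $H_{q\mu}(P^\ell;\R)\to H_{q\mu}(P;\R)$ is not onto. Hence $H_{q\mu}(P,P^\ell;\R)\neq0$.

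By Morse theory \cite[\S\S16--17]{Mi}, $P$ is obtained from $P^\ell$, up to homotopy, by attaching one cell for each geodesic from $x_0$ to $y$ longer than $\ell$. The dimension of the cell is the index of the geodesic. So one of these geodesics has index $q\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Myers' theorem, $\tilde B$ is compact and $q\geq1$. If $n\leq3$, Poincar\'e duality shows that $\tilde B$ is a homology sphere. We have
\[
(q+1)\diam(\tilde B)\geq(q+1)\diam(B)>\pi,
\]
so Proposition \ref{prop:geodesic} provides a geodesic segment in $\tilde B$ of length greater than $\pi$ and index at most $q\mu$. Its projection to $B$ has the same length and index, and Proposition \ref{prop:lower} gives $n-1+k\leq q\mu$. The two values of $\mu$ yield (a) and (b).
\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

Let $\sigma$ be the mean value of the scalar curvature of $B$. The mean of $\Ric(X,X)$ over the unit tangent bundle, for the Liouville measure, is $\sigma/n$. Corollary \ref{cor:long} and Proposition \ref{prop:ricci} show that, for $h>0$ and $r>\pi/h$, every geodesic $\gamma$ of $B$ satisfies
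\[
\left(\frac{rh}{\pi}-1\right)(m+k)\leq rm+\sum_{j=0}^{r-1}\int_0^h\frac{t(h-t)}{h}\Ric(\gamma',\gamma')(jh+t)\,dt.
\]
Average over $\gamma'(0)$. The geodesic flow preserves the Liouville measure, so each integral has mean $h^2\sigma/(6n)$. Dividing by $rh$ and letting $r\to\infty$, we get
\[
\frac{m+k}{\pi}\leq\frac mh+\frac{h\sigma}{6n}.
\]
The choice $h^2=6nm/\sigma$ gives $(m+k)^2\leq2\pi^2m\sigma/(3n)$, which is the first inequality of the theorem.

Petrunin \cite{Pe} proved that, in a complete $n$-manifold with $\sec\geq-1$, the integral of the scalar curvature over any unit ball is at most a constant $c(n)$. Applying this to $B$, rescaled to have diameter $1/2$, yields
\[
\int_B\scal\leq c(n)\left(2\diam(B)\right)^{n-2}.
\]
The second inequality follows. \qed

\end{document}
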